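\documentclass[12pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[round,authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\calF}{\mathcal F}
\newcommand{\calX}{\mathcal X}
\newcommand{\calV}{\mathcal V}
\newcommand{\asto}{\xrightarrow{\mathrm{a.s.}}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\trans}{^{\mathsf T}}

\title{Strong approximation of martingalized U-statistics:\\ a short proof by resampling the past}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A degenerate U-statistic of degree two, normalized row by row, is almost surely
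close to a Brownian motion run on the harmonic clock. Li, Cai and Hu proved this
by a Skorokhod embedding for scalar kernels and by a general strong invariance
principle for vector kernels, and used it to build confidence sequences. We give
one short proof for all dimensions. Redrawing every observation that precedes a
block changes the block sum by a bounded amount in $L^2$, however long the block
is. The block sums thereby become independent while keeping their laws, and
Lindeberg's replacement argument couples them with a Gaussian vector. The
approximation needs no embedding, random time change or estimate of the
quadratic variation, and any moment above the second can replace the fourth
moment assumed before. The same blocks give consistency of the variance
estimator, from which we recover time-uniform coverage of the confidence
intervals and ellipsoids.
\end{abstract}

\section{Introduction}
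\label{sec:introduction}

Under the null hypothesis, the maximum mean discrepancy \citep{Gretton2012} and
many other kernel discrepancies are estimated by degenerate U-statistics. The
limit law of such a statistic depends on the unknown eigenvalues of an integral
operator \citep{Serfling1980}. \citet{ChatterjeeRamdas2026} observed that
averaging each row of the lower triangle of the kernel matrix, and only then
summing, produces a martingale with a Gaussian limit. \citet{Laumann2026}
adapted the idea to independence testing. Both papers treat a fixed sample size.

Continuous monitoring calls for an approximation of the whole path, after which
Brownian boundaries can be used for calibration \citep{WaudbySmith2024}.
\citet{LiCaiHu2026} supply this approximation. For a degenerate kernel with
variance $\tau^2$ and a finite fourth moment, their main theorem states that the
row-normalized martingale satisfies
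\[
  M_n=\tau W(T_n)+o_{a.s.}\bigl(\sqrt{T_n}\bigr),
  \qquad T_n=1+\frac12+\dots+\frac1{n-1},
\]
for a standard Brownian motion $W$. They deduce asymptotic time-uniform coverage
and extend both results to vector-valued kernels.

Their proof, the only one we know of, follows the embedding method of
\citet{Strassen1967}. They first expand the predictable quadratic variation in
terms of a second degenerate kernel and obtain an almost sure rate for it. They
then apply the martingale Skorokhod embedding, carry the rate over to the
embedding times, and remove the random clock with a uniform bound on Brownian
increments. Vector kernels require a separate proof, based on the strong
invariance principle of \citet{Zhang2004} and a further analysis of stopped
increments.

We show that all of these steps can be avoided, because the statistic forgets
its past. The first $n$ observations contribute a variance of order $n/i^2$ to
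the $i$th row average, and $\sum_{i>n}n/i^2\le1$. They can therefore be replaced
by a fresh sample in all later rows at a bounded total cost. Doing this at the
start of each block gives independent block sums with exactly the right
covariances, so the clock is deterministic throughout. The argument is the same
in every dimension, and it quotes only the Burkholder--Doob moment inequality and
the Kantorovich--Rubinstein duality. It also gives slightly more than was known:
a moment of any order $p>2$ suffices, and the error has a polynomial rate whose
exponent does not depend on the dimension.

The individual devices are classical. Replacing the past by an independent copy
is the coupling of \citet{Wu2005}, and \citet{BerkesHormannSchauer2011} use such
couplings to obtain independent block sums for stationary sequences. That an
initial segment of the sample is negligible on the logarithmic scale is the basis
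of almost sure central limit theory \citep{BerkesCsaki2001}; Gaussian
approximations of logarithmic averages are given by \citet{CsorgoHorvath1992}
and \citet{BerkesHorvathKhoshnevisan1998}. Independent blocks also explain the
Gaussian limit of the kernel test of \citet{Zaremba2013}. Building a Brownian
motion from blockwise couplings goes back at least to \citet{BerkesPhilipp1979},
and \citet{MerlevedeRio2012} use transport distances for this purpose. Our
Lemma~\ref{lem:lindeberg} is a standard use of the method of
\citet{Lindeberg1922}, close to Yurinskii's coupling
\citep[Chapter~10]{Pollard2002}. What we add is the observation that these
devices apply directly to $M_n$ and make the study of its random clock
unnecessary.

Section~\ref{sec:methodology} fixes the notation and the boundaries.
Sections~\ref{sec:main} and~\ref{sec:vector} state the scalar and vector results,
with the theorems numbered as in \citet{LiCaiHu2026}, and
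Section~\ref{sec:discussion} comments on their scope. The complete proof of the
strong approximation is in Appendices~\ref{app:blocks} and~\ref{app:asip}. The
rest of the appendix treats variance estimation and coverage.

\section{Methodology}
\label{sec:methodology}

The statistic, the variance estimator and the confidence sets below are those of
\citet{LiCaiHu2026}. The observations $X_1,X_2,\ldots$ are i.i.d.\ with law $P$
on a measurable space $\calX$, and $\calF_n=\sigma(X_1,\ldots,X_n)$. For a
symmetric measurable kernel $h:\calX^2\to\R$, put $\theta=\E h(X_1,X_2)$ and
$h_0=h-\theta$. The kernel is always taken to be degenerate, meaning that
$\E h_0(X_1,x)=0$ for $P$-almost every $x$. Define
\[
  Y_i=\frac1{i-1}\sum_{j<i}h_0(X_i,X_j),\qquad
  M_n=\sum_{i=2}^nY_i,\qquad
  T_n=\sum_{i=2}^n\frac1{i-1},
\]
with $M_1=T_1=0$. Integrating out $X_i$ shows that $\E(Y_i\mid\calF_{i-1})=0$,
so $M_n$ is a martingale. For $n\ge2$, the estimators of $\theta$ and of
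$\tau^2=\E h_0^2(X_1,X_2)$ are
\[
  \widetilde U_n=\theta+\frac{M_n}{n-1},\qquad
  \widehat\tau_n^2=\frac1{T_n}\sum_{i=2}^n\Bigl(Y_i-\frac{M_n}{n-1}\Bigr)^2 .
\]
The parameter $\theta$ cancels from both expressions, so they are computable
from the data.

Fix $\alpha\in(0,1)$. We write boundaries as functions $u(t)$ of $t\ge1$ and
rescale them to the start of monitoring afterwards.

\medskip
\noindent\textbf{Gaussian-mixture boundary} \citep{RobbinsSiegmund1970}.
With $\Phi$ and $\phi$ the standard normal distribution function and density,
let $z_\alpha>0$ solve $2\{1-\Phi(z)+z\phi(z)\}=\alpha$, and set
\begin{equation}
  u^{\rm GM}(t)=\sqrt{t\,(z_\alpha^2+\log t)}.
  \label{eq:gm}
\end{equation}

\noindent\textbf{Stitched iterated-logarithm boundary} \citep{Howard2021}.
For $\eta,s>1$, let $c_\eta=(\eta^{1/4}+\eta^{-1/4})/\sqrt2$, let $\zeta$ be the
Riemann zeta function, and set
\begin{equation}
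  u^{\rm LIL}(t)=c_\eta\sqrt t
  \left[s\log\log\max(\eta t,e)
  +\log\frac{2\zeta(s)}{\alpha(\log\eta)^s}\right]^{1/2}.
  \label{eq:lil}
\end{equation}

\section{Main Results}
\label{sec:main}

We work under the following condition.
\begin{itemize}
  \item[(A1)] $\E|h_0(X_1,X_2)|^p<\infty$ for some $p\in(2,3]$, and $\tau^2>0$.
\end{itemize}
Put $\delta=(p-2)/(6p)$. The fourth-moment condition of \citet{LiCaiHu2026}
implies (A1) with $p=3$ and $\delta=1/18$.

\begin{theorem}
\label{thm:clock}
Assume (A1). Then
\begin{enumerate}[label=(\alph*)]
  \item $\sum_{i=2}^n\E(Y_i^2\mid\calF_{i-1})-\tau^2T_n
  =O_{a.s.}(T_n^{1-\delta/2})=o_{a.s.}(T_n/\log T_n)$;
  \item $\sum_{i=2}^nY_i^2-\tau^2T_n=O_{a.s.}(T_n^{1-\delta/2})$;
  \item $\widehat\tau_n^2\asto\tau^2$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:clock} is needed here only because $\tau$ is unknown in
practice. It plays no part in the proof of the next theorem, which is the
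central result.

\begin{theorem}
\label{thm:asip}
Assume (A1). An extension of the probability space carries a standard Brownian
motion $W$ such that
\[
  \E\sup_{n\ge2}\frac{|M_n-\tau W(T_n)|}{T_n^{1/2-\delta^2}}\le C\tau,
\]
where $C<\infty$ depends only on $p$ and $\E|h_0(X_1,X_2)/\tau|^p$. In
particular,
\[
  (n-1)(\widetilde U_n-\theta)=M_n=\tau W(T_n)+o_{a.s.}\bigl(\sqrt{T_n}\bigr).
\]
\end{theorem}

\begin{remark}
The proof rests on a comparison of three sizes. Cut a stretch of harmonic length
$K^3$ into $K$ blocks of length about $K^2$. Making the blocks independent costs
$O(K)$. Replacing their sum by a Gaussian variable costs $O(K^{1+1/p})$. For
$p>2$, both costs are of smaller order than the standard deviation $K^{3/2}$.
\end{remark}

When monitoring starts at time $m\ge2$, a boundary $u$ defines the intervals
\[
  C^{\rm MG}_{m,n}(\alpha)
  =\Bigl[\widetilde U_n\pm\frac{\widehat\tau_n\,u_{m,n}}{n-1}\Bigr],
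  \qquad u_{m,n}=\sqrt{T_m}\,u(T_n/T_m),\qquad n\ge m .
\]
Theorems~\ref{thm:clock} and~\ref{thm:asip} give their time-uniform coverage.

\begin{theorem}
\label{thm:coverage}
Assume (A1), and let $u$ be given by \eqref{eq:gm} or \eqref{eq:lil}. Then
\[
  \liminf_{m\to\infty}
  \Pp\bigl\{\theta\in C^{\rm MG}_{m,n}(\alpha)\text{ for all }n\ge m\bigr\}
  \ge1-\alpha .
\]
\end{theorem}

\section{Extension to multi-dimensional kernels}
\label{sec:vector}

Now let $h$ take values in $\R^d$, with $d$ fixed, and let $|\cdot|$ denote the
Euclidean norm. Degeneracy and the quantities $\theta$, $h_0$, $Y_i$, $M_n$ and
$\widetilde U_n$ are defined as before. Condition (A1) becomes the following.
\begin{itemize}
  \item[(A2)] $\E|h_0(X_1,X_2)|^p<\infty$ for some $p\in(2,3]$, and
  $\Omega=\E\{h_0(X_1,X_2)h_0(X_1,X_2)\trans\}$ is positive definite.
\end{itemize}

\begin{proposition}
\label{prop:asip}
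Assume (A2). An extension of the probability space carries a standard
$d$-dimensional Brownian motion $W$ such that
\[
  \E\sup_{n\ge2}\frac{|\Omega^{-1/2}M_n-W(T_n)|}{T_n^{1/2-\delta^2}}\le C,
\]
where $C<\infty$ depends only on $p$, $d$ and $\E|\Omega^{-1/2}h_0(X_1,X_2)|^p$.
In particular, $|M_n-\Omega^{1/2}W(T_n)|=O_{a.s.}(T_n^{1/2-\kappa})$ with
$\kappa=\delta^2$.
\end{proposition}

This contains Proposition~2 of \citet{LiCaiHu2026}. Their proof yields
$\kappa=1/(400d)$ from four moments, while here three moments give
$\kappa=1/324$ for every $d$.

The radial boundaries they use, taken from \citet{delaPena2007} and
\citet{Whitehouse2026}, are
\begin{align}
  u_d^{\rm GM}(t)&=\bigl[(1+t)\{d\log(1+t)+2\log(1/\alpha)\}\bigr]^{1/2},
  \label{eq:vgm}\\
  u_d^{\rm LIL}(t)&=\frac{\sqrt{2\eta t}}{1-\varepsilon}
  \left[s\log(1+\log_\eta t)+\log\frac{\zeta(s)\beta}{\alpha(1-\beta^{-1})}
  +d\log\frac{3\beta}{\varepsilon}\right]^{1/2},
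  \label{eq:vlil}
\end{align}
where $\eta,s,\beta>1$ and $0<\varepsilon<1$. The covariance estimator and the
confidence ellipsoids are
\begin{gather*}
  \widehat\Omega_n=\frac1{T_n}\sum_{i=2}^n
  \Bigl(Y_i-\frac{M_n}{n-1}\Bigr)\Bigl(Y_i-\frac{M_n}{n-1}\Bigr)\trans,\\
  C^{\rm ell}_{m,n}(\alpha)=\bigl\{\vartheta\in\R^d:
  (n-1)\,|\widehat\Omega_n^{-1/2}(\widetilde U_n-\vartheta)|\le u_{m,n}\bigr\},
\end{gather*}
where $C^{\rm ell}_{m,n}(\alpha)$ is read as $\R^d$ if $\widehat\Omega_n$ is
singular.

\begin{theorem}
\label{thm:vcoverage}
Assume (A2), and let $u$ be given by \eqref{eq:vgm} or \eqref{eq:vlil}. Then
$\widehat\Omega_n\asto\Omega$ and
\[
  \liminf_{m\to\infty}
  \Pp\bigl\{\theta\in C^{\rm ell}_{m,n}(\alpha)\text{ for all }n\ge m\bigr\}
  \ge1-\alpha .
\]
\end{theorem}

\section{Concluding remarks}
\label{sec:discussion}

Row normalization puts almost all of the variance on pairs of observations whose
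indices are close on the logarithmic scale. On that scale the statistic is a sum
of independent blocks, up to a bounded error per block. This one fact gives the
Brownian approximation in every dimension and the consistency of the variance
estimator.

The exponents above were chosen to keep the proof short, and we do not claim that
they are sharp. We have not treated kernels with only a second moment,
data-dependent kernels, or growing dimension. Nor have we revisited the
supplementary results of \citet{LiCaiHu2026} on one-sided tests and on comparison
with exact confidence sequences.

\appendix

\section{Proofs of scalar and vector results}

We work in $\R^d$, the scalar case being $d=1$. Replacing $h$ by
$\Omega^{-1/2}h$, which leaves the coverage events unchanged, we assume that
$\Omega=I_d$. Write $\norm\xi_\nu=(\E|\xi|^\nu)^{1/\nu}$. Constants $C$ depend
only on $p$, $d$ and $\norm{h_0(X_1,X_2)}_p$. \emph{Auxiliary variables} are
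independent of the data and of each other. Only countably many are used, so a
product extension of the probability space carries them all.

We use two textbook results. The first combines the inequalities of Doob and
Burkholder \citep[Theorems~2.2 and~2.10]{HallHeyde1980}, applied to each
coordinate. For martingale differences $\Delta_1,\ldots,\Delta_n$ in $\R^d$,
$\nu>1$ and $\nu'=\min(\nu,2)$,
\begin{equation}
  \Bigl\lVert\max_{k\le n}\Bigl|\sum_{i\le k}\Delta_i\Bigr|\Bigr\rVert_\nu
  \le C_{\nu,d}\Bigl\lVert\Bigl(\sum_{i\le n}|\Delta_i|^2\Bigr)^{1/2}\Bigr\rVert_\nu
  \le C_{\nu,d}\Bigl(\sum_{i\le n}\norm{\Delta_i}_\nu^{\nu'}\Bigr)^{1/\nu'}.
  \label{eq:burkholder}
\end{equation}
The last step is Minkowski's inequality if $\nu\ge2$, and subadditivity of
$x^{\nu/2}$ otherwise. The second is the Kantorovich--Rubinstein duality
\citep[Theorem~11.8.2]{Dudley2002}: two laws on $\R^d$ with finite means admit a
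coupling $(S,G)$ with $\E|S-G|=\sup_f|\E f(S)-\E f(G)|$, where $f$ ranges over
the $1$-Lipschitz functions.

\subsection{Independent blocks}
\label{app:blocks}

Given $X_i$, the terms $h_0(X_i,X_j)$ with $j<i$ are independent and centered, so
they are martingale differences in $j$. Hence $\E Y_iY_i\trans=I_d/(i-1)$.
Applying \eqref{eq:burkholder} first in $j$ and then in $i$ gives
\begin{equation}
  \norm{Y_i}_p^2\le\frac C{i-1},\qquad
  \Bigl\lVert\max_{a\le n\le b}|M_n-M_a|\Bigr\rVert_p\le C(T_b-T_a)^{1/2}.
  \label{eq:moment}
\end{equation}

\begin{lemma}[Resampling the past]
\label{lem:blocks}
Let $1\le a<b$ be integers and $K=\lceil(T_b-T_a)^{1/3}\rceil$. Partition
$\{a+1,\ldots,b\}$ into the blocks
\[
  B_k=\{a<i\le b:(k-1)K^2<T_i-T_a\le kK^2\},\qquad 1\le k\le K.
\]
Then $\sum_{i\in B_k}(i-1)^{-1}\le2K^2$. Moreover, there are vectors $Y_i^*$,
$a<i\le b$, determined by $X_{a+1},\ldots,X_b$ and auxiliary variables, such that
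\begin{enumerate}[label=(\alph*)]
  \item the $K$ families $(Y_i^*)_{i\in B_k}$ are independent, and each has the
  law of $(Y_i)_{i\in B_k}$;
  \item $\E\bigl|\sum_{i\in B_k}(Y_i-Y_i^*)\bigr|^2
  =\sum_{i\in B_k}\E|Y_i-Y_i^*|^2\le4d$ for every $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim holds because $T_i-T_{i-1}=(i-1)^{-1}\le1$. For a block
$B_k=\{n+1,\ldots,n'\}$, take its own auxiliary sample
$X_1^{(k)},\ldots,X_n^{(k)}$ from $P$ and set
\[
  Y_i^*=\frac1{i-1}\Bigl\{\sum_{j\le n}h_0(X_i,X_j^{(k)})
  +\sum_{n<j<i}h_0(X_i,X_j)\Bigr\},\qquad i\in B_k .
\]
This is the formula for $Y_i$ applied to another i.i.d.\ sample, and different
blocks use disjoint sets of independent variables. This proves (a).

The difference $Y_i-Y_i^*$ has mean zero when $X_i$ is integrated out, and $X_i$
does not occur in earlier rows, so these differences are orthogonal. Given $X_i$,
the vector $(i-1)(Y_i-Y_i^*)$ is a sum of $2n$ independent centered terms.
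Therefore
\[
  \sum_{i\in B_k}\E|Y_i-Y_i^*|^2=\sum_{i\in B_k}\frac{2nd}{(i-1)^2}
  \le2nd\Bigl(\frac1{n^2}+\frac1n\Bigr)\le4d.\qedhere
\]
\end{proof}

\subsection{Strong approximation}
\label{app:asip}

\begin{lemma}[Lindeberg coupling]
\label{lem:lindeberg}
Let $S=\xi_1+\dots+\xi_K$ be a sum of independent centered vectors in $\R^d$ with
$\sigma^p:=\sum_k\E|\xi_k|^p\in(0,\infty)$. There is a centered Gaussian vector
$G$ with the covariance of $S$, determined by $S$ and an independent uniform
variable, such that $\E|S-G|\le C\sigma$.
\end{lemma}

\begin{proof}
Let $f$ be $1$-Lipschitz, let $\varphi$ be the $N(0,\sigma^2I_d)$ density, and put
$g=f*\varphi$. Then $|f-g|\le\sigma\sqrt d$. For $j=2,3$, the derivative
$D^jg(x)=\int\{f(x-y)-f(x)\}D^j\varphi(y)\,dy$ is bounded by $C\sigma^{1-j}$. So
$g(x+y)$ differs from its second-order Taylor polynomial at $x$ by at most
\[
  C\min\bigl(|y|^2/\sigma,\ |y|^3/\sigma^2\bigr)\le C\sigma^{1-p}|y|^p .
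\]
Replace the $\xi_k$, one at a time, by independent centered Gaussian vectors
$\gamma_k$ with the same covariances; these satisfy
$\norm{\gamma_k}_p\le C\norm{\gamma_k}_2\le C\norm{\xi_k}_p$. At step $k$, expand
$g$ at the sum of the other $K-1$ terms, which is independent of $\xi_k$ and
$\gamma_k$. The two Taylor polynomials have equal means, so the mean of $g$
changes by at most $C\sigma^{1-p}\E|\xi_k|^p$. Summing over $k$ gives
$|\E f(S)-\E f(\sum_k\gamma_k)|\le C\sigma$. Now take the coupling given by
duality, and use the uniform variable to draw $G$ from its conditional law
given $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asip} and Proposition~\ref{prop:asip}]
\emph{Step 1: one increment.} In the setting of Lemma~\ref{lem:blocks}, put
$\xi_k=\sum_{i\in B_k}Y_i^*$. By part (a) and \eqref{eq:moment}, these vectors are
independent and centered, their covariances add up to $(T_b-T_a)I_d$, and
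$\norm{\xi_k}_p\le CK$. By part (b), $\E|M_b-M_a-\sum_k\xi_k|\le2\sqrt d\,K$.
Lemma~\ref{lem:lindeberg} therefore gives $G\sim N(0,(T_b-T_a)I_d)$, determined
by $X_{a+1},\ldots,X_b$ and auxiliary variables, with
\begin{equation}
  \E|M_b-M_a-G|\le CK^{1+1/p}\le C(1+T_b-T_a)^{1/2-\delta}.
  \label{eq:increment}
\end{equation}
The last inequality uses $(1+1/p)/3=1/2-\delta$.

\emph{Step 2: joining the increments.} Let $q=2/\delta$,
$N_r=\lfloor\exp(r^q)\rfloor$ and $t_r=T_{N_r}$ for $r\ge0$. Since
$\log n\le T_n\le1+\log n$ and $T_2=1$, for $r\ge1$ we have
\begin{equation}
  |t_r-r^q|\le1,\qquad t_r-t_{r-1}\le Cr^{q-1},\qquad
  T_n\ge(r/2)^q\quad\text{if }n>N_{r-1}.
  \label{eq:grid}
\end{equation}
Apply Step~1 with $(a,b)=(N_{r-1},N_r)$, using new auxiliary variables for each
$r$. The resulting vectors $G_r\sim N(0,(t_r-t_{r-1})I_d)$ are independent.
Joining their partial sums by independent Brownian bridges yields a standard
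Brownian motion $W$ with $W(t_r)-W(t_{r-1})=G_r$. Put
\begin{align*}
  e_r&=|M_{N_r}-M_{N_{r-1}}-G_r|,\\
  \omega_r&=\max_{N_{r-1}\le n\le N_r}
  \bigl\{|M_n-M_{N_{r-1}}|+|W(T_n)-W(t_{r-1})|\bigr\}.
\end{align*}
By \eqref{eq:increment} and \eqref{eq:grid}, $\E e_r\le Cr^{q/2-2}$. By
\eqref{eq:moment}, which also holds for $W(T_n)$ in place of $M_n$, we have
$\norm{\omega_r}_p\le Cr^{(q-1)/2}$. Let
$\rho_r=r^{q/2-2\delta}=(r^q)^{1/2-\delta^2}$. As $1/2-2\delta=1/p+\delta$,
\[
  \E\sum_{r}\frac{e_r}{\rho_r}\le C\sum_rr^{-2+2\delta}\le C,\qquad
  \E\sum_r\Bigl(\frac{\omega_r}{\rho_r}\Bigr)^p\le C\sum_rr^{-1-p\delta}\le C .
\]
Thus $R=\sum_re_r/\rho_r+\sup_r\omega_r/\rho_r$ has $\E R\le C$. The sequence
$\rho_r$ is increasing, so for $N_{r-1}<n\le N_r$,
\[
  |M_n-W(T_n)|\le e_1+\dots+e_{r-1}+\omega_r\le R\rho_r
  \le CR\,T_n^{1/2-\delta^2}.\qedhere
\]
\end{proof}

\subsection{Variance clock}

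\begin{proof}[Proof of Theorem~\ref{thm:clock}]
Here $d=1$ and $\tau=1$. For (b), let $y_i=Y_i^2$. For (a), let $y_i$ be $Y_i^2$
with $X_i$ integrated out, which equals $\E(Y_i^2\mid\calF_{i-1})$. In both cases
put $Q_n=\sum_{i=2}^ny_i$.

Apply Lemma~\ref{lem:blocks} with $(a,b)=(1,n)$, and form $y_i^*$ from $Y_i^*$ in
the same way. The sums $V_k=\sum_{i\in B_k}y_i^*$ are functions of disjoint sets
of independent variables. Their means add up to $T_n$, and Jensen's inequality
and \eqref{eq:moment} give $\norm{V_k}_{p/2}\le CK^2$. By \eqref{eq:burkholder}
with $\nu=p/2$, we get $\E|\sum_kV_k-T_n|\le CK^{2+2/p}$. By the Cauchy--Schwarz
inequality and Lemma~\ref{lem:blocks}(b),
\[
  \E\Bigl|Q_n-\sum_kV_k\Bigr|
  \le\sum_{i=2}^n\norm{Y_i-Y_i^*}_2\norm{Y_i+Y_i^*}_2
  \le(4K)^{1/2}(4T_n)^{1/2}\le4K^2 .
\]
Hence $\E|Q_n-T_n|\le CT_n^{1-2\delta}$. On the grid \eqref{eq:grid} this reads
$\E|Q_{N_r}-t_r|\le Cr^{q-4}$, so $\sum_rr^{1-q}|Q_{N_r}-t_r|$ is finite almost
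surely. Both $Q_n$ and $T_n$ are nondecreasing, so for $N_{r-1}<n\le N_r$,
\[
  |Q_n-T_n|\le|Q_{N_{r-1}}-t_{r-1}|+|Q_{N_r}-t_r|+(t_r-t_{r-1})
  =O_{a.s.}(r^{q-1}).
\]
Since $r^{q-1}\le CT_n^{1-\delta/2}$, this proves (a) and (b).

For (c), write
$\widehat\tau_n^2=T_n^{-1}\sum_{i=2}^nY_i^2-M_n^2/\{(n-1)T_n\}$. By
\eqref{eq:moment}, the moment of order $p/2$ of the subtracted term is at most
$C(n-1)^{-p/2}$. This is summable, so that term tends to zero almost surely.
\end{proof}

\subsection{Time-uniform coverage}

The next lemma concerns only Brownian motion. It collects the known mixture and
stitching bounds from the papers cited with the boundaries, and we include the
proof for completeness. Its last step, and the transfer argument after it, follow
\citet{LiCaiHu2026}. We use Ville's inequality, which states that a nonnegative
continuous martingale started at $x$ reaches the level $c$ with probability at
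most $x/c$.

\begin{lemma}[Brownian calibration]
\label{lem:boundary}
Let $u$ be any of \eqref{eq:gm}--\eqref{eq:vlil}, with $d=1$ in the first two
cases. Then $\inf_{t\ge1}u(t)/\sqrt t>0$, and $Z=\sup_{t\ge1}|W(t)|/u(t)$
satisfies $\Pp(Z\ge1)\le\alpha$.
\end{lemma}

\begin{proof}
Let $A$ be the event that $|W(t)|\ge u(t)$ for some $t\ge1$. We bound $\Pp(A)$
using the martingales $L_t(\lambda)=\exp\{\lambda\trans W(t)-|\lambda|^2t/2\}$.

For \eqref{eq:gm}, integrating $L_t(\lambda)$ against $d\lambda/\sqrt{2\pi}$ gives
$t^{-1/2}\exp\{W(t)^2/(2t)\}$. Given $W(1)$, this is a martingale on $[1,\infty)$,
and on $A$ it reaches $\exp(z_\alpha^2/2)$. Hence
\[
  \Pp(A)\le\E\min\bigl[1,e^{\{W(1)^2-z_\alpha^2\}/2}\bigr]
  =2\{1-\Phi(z_\alpha)+z_\alpha\phi(z_\alpha)\}=\alpha .
\]
For \eqref{eq:vgm}, integrating against $N(0,I_d)$ gives the martingale
$(1+t)^{-d/2}\exp\{|W(t)|^2/(2+2t)\}$. It starts at $1$ and reaches $1/\alpha$ on
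$A$, so again $\Pp(A)\le\alpha$.

For \eqref{eq:vlil}, let $\calV$ be an $\varepsilon$-net of the unit sphere with
$J\le(3/\varepsilon)^d$ points. For \eqref{eq:lil}, let $\calV=\{-1,1\}$, $J=2$
and $\varepsilon=0$. In both cases
$\max_{v\in\calV}v\trans x\ge(1-\varepsilon)|x|$. For $k\ge0$, put
$a_k=\log\{J\zeta(s)(k+1)^s/\alpha\}$ and $\lambda_k=(2a_k/\eta^{k+1/2})^{1/2}$.
On $[\eta^k,\eta^{k+1}]$, the square bracket in the definition of $u$ is at least
$a_k$. Since $c_\eta\le\sqrt{2\eta}$, on that interval
\[
  (1-\varepsilon)u(t)\ge c_\eta\sqrt{a_kt}\ge a_k/\lambda_k+\lambda_kt/2 .
\]
So on $A$, the process $L_t(\lambda_kv)$ reaches $e^{a_k}$ for some $k$ and some
$v\in\calV$. This gives $\Pp(A)\le J\sum_ke^{-a_k}=\alpha$.

Each $u$ is positive and continuous, and
$\liminf_{t\to\infty}u(t)^2/(2t\log\log t)>1$. This proves the first claim. By the
law of the iterated logarithm, it also gives $\limsup_{t\to\infty}|W(t)|/u(t)<1$
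almost surely. Therefore, almost surely on $\{Z\ge1\}$, the supremum is attained
and $A$ occurs.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:coverage} and~\ref{thm:vcoverage}]
Theorem~\ref{thm:clock}(c), applied to the kernel $v\trans h$, gives
$v\trans\widehat\Omega_nv\asto|v|^2$ for each $v\ne0$. By polarization,
$\widehat\Omega_n\asto I_d$. Since $u_{m,n}/\sqrt{T_n}$ is bounded away from zero,
this and Proposition~\ref{prop:asip} give
\[
  \ell_m:=\inf_{n\ge m}\lambda_{\min}(\widehat\Omega_n)^{1/2}
  -\sup_{n\ge m}\frac{|M_n-W(T_n)|}{u_{m,n}}\asto1,
\]
where $\lambda_{\min}$ is the smallest eigenvalue. If the interval or ellipsoid
misses $\theta$ at some time $n\ge m$, then
$|M_n|>\lambda_{\min}(\widehat\Omega_n)^{1/2}u_{m,n}$, and so
\[
  Z_m:=\sup_{t\ge1}\frac{|W(T_mt)|}{\sqrt{T_m}\,u(t)}\ge\ell_m .
\]
By Brownian scaling, $Z_m$ has the law of $Z$. As $m\to\infty$, the upper limit of
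the probability of a miss is therefore at most $\Pp(Z\ge c)$ for every $c<1$.
Letting $c\uparrow1$ and applying Lemma~\ref{lem:boundary} bounds it by $\alpha$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Berkes and Cs\'aki(2001)]{BerkesCsaki2001}
Istv\'an Berkes and Endre Cs\'aki.
\newblock A universal result in almost sure central limit theory.
\newblock \emph{Stochastic Processes and their Applications}, 94:105--134, 2001.

\bibitem[Berkes and Philipp(1979)]{BerkesPhilipp1979}
Istv\'an Berkes and Walter Philipp.
\newblock Approximation theorems for independent and weakly dependent random vectors.
\newblock \emph{The Annals of Probability}, 7:29--54, 1979.

\bibitem[Berkes et~al.(1998)]{BerkesHorvathKhoshnevisan1998}
Istv\'an Berkes, Lajos Horv\'ath, and Davar Khoshnevisan.
\newblock Logarithmic averages of stable random variables are asymptotically normal.
\newblock \emph{Stochastic Processes and their Applications}, 77:35--51, 1998.

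\bibitem[Berkes et~al.(2011)]{BerkesHormannSchauer2011}
Istv\'an Berkes, Siegfried H\"ormann, and Johannes Schauer.
\newblock Split invariance principles for stationary processes.
\newblock \emph{The Annals of Probability}, 39:2441--2473, 2011.

\bibitem[Chatterjee and Ramdas(2026)]{ChatterjeeRamdas2026}
Anirban Chatterjee and Aaditya Ramdas.
\newblock A martingale kernel two-sample test.
\newblock In \emph{Proceedings of the 37th International Conference on Algorithmic Learning Theory}, 2026. arXiv:2510.11853.

\bibitem[Cs\"org\H{o} and Horv\'ath(1992)]{CsorgoHorvath1992}
Mikl\'os Cs\"org\H{o} and Lajos Horv\'ath.
\newblock Invariance principles for logarithmic averages.
\newblock \emph{Mathematical Proceedings of the Cambridge Philosophical Society}, 112:195--205, 1992.

\bibitem[de~la Pe\~na et~al.(2007)]{delaPena2007}
Victor~H. de~la Pe\~na, Michael~J. Klass, and Tze~Leung Lai.
\newblock Pseudo-maximization and self-normalized processes.
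\newblock \emph{Probability Surveys}, 4:172--192, 2007.

\bibitem[Dudley(2002)]{Dudley2002}
Richard~M. Dudley.
\newblock \emph{Real Analysis and Probability}.
\newblock Cambridge University Press, 2002.

\bibitem[Gretton et~al.(2012)]{Gretton2012}
Arthur Gretton, Karsten~M. Borgwardt, Malte~J. Rasch, Bernhard Sch\"olkopf, and Alexander Smola.
\newblock A kernel two-sample test.
\newblock \emph{Journal of Machine Learning Research}, 13:723--773, 2012.

\bibitem[Hall and Heyde(1980)]{HallHeyde1980}
Peter Hall and Christopher~C. Heyde.
\newblock \emph{Martingale Limit Theory and Its Application}.
\newblock Academic Press, 1980.

\bibitem[Howard et~al.(2021)]{Howard2021}
Steven~R. Howard, Aaditya Ramdas, Jon McAuliffe, and Jasjeet Sekhon.
\newblock Time-uniform, nonparametric, nonasymptotic confidence sequences.
\newblock \emph{The Annals of Statistics}, 49:1055--1080, 2021.

\bibitem[Laumann et~al.(2026)]{Laumann2026}
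Felix Laumann, Zhaolu Liu, and Mauricio Barahona.
\newblock A martingale kernel independence test, 2026.
\newblock arXiv:2605.22549.

\bibitem[Li et~al.(2026)]{LiCaiHu2026}
Weijia Li, Leheng Cai, and Qirui Hu.
\newblock Martingalized U-statistics-based sequential inference: a blessing of degeneracy, 2026.
\newblock arXiv:2611.00753.

\bibitem[Lindeberg(1922)]{Lindeberg1922}
Jarl~W. Lindeberg.
\newblock Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung.
\newblock \emph{Mathematische Zeitschrift}, 15:211--225, 1922.

\bibitem[Merlev\`ede and Rio(2012)]{MerlevedeRio2012}
Florence Merlev\`ede and Emmanuel Rio.
\newblock Strong approximation of partial sums under dependence conditions with application to dynamical systems.
\newblock \emph{Stochastic Processes and their Applications}, 122:386--417, 2012.

\bibitem[Pollard(2002)]{Pollard2002}
David Pollard.
\newblock \emph{A User's Guide to Measure Theoretic Probability}.
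\newblock Cambridge University Press, 2002.

\bibitem[Robbins and Siegmund(1970)]{RobbinsSiegmund1970}
Herbert Robbins and David Siegmund.
\newblock Boundary crossing probabilities for the Wiener process and sample sums.
\newblock \emph{The Annals of Mathematical Statistics}, 41:1410--1429, 1970.

\bibitem[Serfling(1980)]{Serfling1980}
Robert~J. Serfling.
\newblock \emph{Approximation Theorems of Mathematical Statistics}.
\newblock John Wiley \& Sons, 1980.

\bibitem[Strassen(1967)]{Strassen1967}
Volker Strassen.
\newblock Almost sure behavior of sums of independent random variables and martingales.
\newblock In \emph{Proceedings of the Fifth Berkeley Symposium on Mathematical Statistics and Probability}, volume~2, part~1, pages 315--343, 1967.

\bibitem[Waudby-Smith et~al.(2024)]{WaudbySmith2024}
Ian Waudby-Smith, David Arbour, Ritwik Sinha, Edward~H. Kennedy, and Aaditya Ramdas.
\newblock Time-uniform central limit theory and asymptotic confidence sequences.
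\newblock \emph{The Annals of Statistics}, 52:2613--2640, 2024.

\bibitem[Whitehouse et~al.(2026)]{Whitehouse2026}
Justin Whitehouse, Zhiwei~Steven Wu, and Aaditya Ramdas.
\newblock Time-uniform self-normalized concentration for vector-valued processes.
\newblock \emph{The Annals of Applied Probability}, 36:1972--2013, 2026.

\bibitem[Wu(2005)]{Wu2005}
Wei~Biao Wu.
\newblock Nonlinear system theory: Another look at dependence.
\newblock \emph{Proceedings of the National Academy of Sciences}, 102:14150--14154, 2005.

\bibitem[Zaremba et~al.(2013)]{Zaremba2013}
Wojciech Zaremba, Arthur Gretton, and Matthew Blaschko.
\newblock B-test: A non-parametric, low variance kernel two-sample test.
\newblock In \emph{Advances in Neural Information Processing Systems}, volume~26, 2013.

\bibitem[Zhang(2004)]{Zhang2004}
Li-xin Zhang.
\newblock Strong approximations of martingale vectors and their applications in Markov-chain adaptive designs.
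\newblock \emph{Acta Mathematicae Applicatae Sinica, English Series}, 20:337--352, 2004.

\end{thebibliography}
\end{document}
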